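# Tree posets that span the Boolean lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Boolean lattice $2^{[n]}$ consists of the subsets of $[n]$, ordered by inclusion. A poset $P$ *spans* $2^{[n]}$ if there is an order-preserving bijection from $P$ to $2^{[n]}$. Theorems on chain partitions of $2^{[n]}$ concern the case in which $P$ is a disjoint union of chains. We treat arbitrary posets whose cover graph is a forest, including connected ones.

We prove that there is an absolute constant $c>0$ with the following property. Every such poset with $2^n$ elements, height $h$ and maximum degree at most $n^{\kappa}$, where $\kappa\ge 1$, spans $2^{[n]}$ provided that $\kappa h\le c\sqrt n$. Apart from the value of $c$, this condition is best possible for all $h\geq 3$ and all $\kappa$.

We give two applications. The lattice can be partitioned into copies of any prescribed tree posets of height $O(\sqrt n)$ and degree at most $n$ whose sizes add up to $2^n$, for a suitably small implied constant. Also, its comparability graph contains every tree with $2^n$ vertices and maximum degree at most $n^{c\sqrt n/2}$.

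## 1 Introduction

We start with the terminology. The *Boolean lattice* $2^{[n]}$ is the family of all subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion. Its $l$-th *level* $[n]^{(l)}$ is the family of $l$-element sets, and $N_l=\binom nl$.

The *cover graph* of a finite poset $P$ joins $u$ and $v$ if $u<v$ and no element lies strictly between them. We call $P$ a *forest poset* if this graph has no cycle. An element of a forest poset may have many upper covers and many lower covers. The *degree* of $P$ is the maximum degree of its cover graph, and its *height* is the size of a largest chain.

A *copy* of $P$ in $2^{[n]}$ is the image of an injection $\phi$ such that $\phi(u)\subset\phi(v)$ whenever $u<v$. Incomparable elements are allowed to have comparable images. We say that $P$ *spans* $2^{[n]}$ if the whole lattice is a copy of $P$.

A partition of $2^{[n]}$ into chains of given sizes is the same as a spanning copy of a disjoint union of chains. By Sperner's theorem, the average size of the chains is at most $(\sqrt{\pi/2}+o(1))\sqrt n$. The conjectures of Füredi [3] and Griggs [4] ask which sizes can occur.

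Hsu, Logan, Shahriari and Towse [6] and Tomon [12] found partitions into chains of size $\Omega(\sqrt n)$. Tomon [14] then showed that all chains can be taken rank-symmetric and of size $\Theta(\sqrt n)$. Sudakov, Tomon and Wagner [11] proved an asymptotic form of Füredi's conjecture. Lonc [9] proved that, for large $n$, all chains but one can be given any fixed size $h$, and Tomon [13] showed that the least such $n$ has order $h^2$. Partitions into induced copies of a fixed poset were obtained in [5, 15]. In another direction, Bukh [2] determined asymptotically how large a family must be to force a copy of a fixed tree poset.

In all these results the connected pieces to be embedded are tiny compared with the lattice. Our main result shows that the threshold $\sqrt n$ governs all forests, even a single tree with $2^n$ elements.

**Theorem 1.** *There is an absolute constant $c>0$ such that the following holds. Let $\kappa\ge1$, and let $P$ be a forest poset with $2^n$ elements, height $h$ and degree at most $n^\kappa$. If*
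$$\kappa h\le c\sqrt n,$$
*then $P$ spans $2^{[n]}$.*

The dependence on both the height and the degree is optimal.

**Theorem 2.** *Let $n$ be sufficiently large, $\kappa\geq1$, $h\ge3$ and $\kappa h\ge36\sqrt n$. Then some forest poset with $2^n$ elements, height at most $h$ and degree at most $n^\kappa$ does not span $2^{[n]}$.*

Our first application extends the theorems of [9, 13] from equal chains to arbitrary, unrelated trees. There is no restriction on the size of an individual tree.

**Theorem 3.** *Let $P_1,\dots,P_s$ be forest posets of height at most $c\sqrt n$ and degree at most $n$, with $\sum|P_i|=2^n$. Then $2^{[n]}$ can be partitioned into copies of $P_1,\dots,P_s$.*

The second application is an analogue of the spanning tree theorem of Komlós, Sárközy and Szemerédi [8]. The host is the comparability graph of $2^{[n]}$, whose density is only about $(3/4)^n$.

**Theorem 4.** *For sufficiently large $n$, every tree with $2^n$ vertices and maximum degree at most $n^{c\sqrt n/2}$ is a spanning subgraph of the comparability graph of $2^{[n]}$.*

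Our constant $c$ is very small. In particular, for chains we do not recover the explicit constants or the rank-symmetry of [14].

Three standard ideas enter the proof. Tree separators were used by Bhatt, Chung, Leighton and Rosenberg [1] to embed binary trees into the hypercube with bounded dilation, without any order constraint. Reserving flexible vertices for a final application of Hall's theorem is familiar from [8] and from the blow-up lemma. The weights in Proposition 8 are in the spirit of Kahn's semi-random method [7].

## 2 The proof of Theorem 1

Since $\kappa h\ge1$, by decreasing $c$ we may assume that $c\le1$ and that $n$ is large. Put
$$k=\lfloor n/2\rfloor,\quad T=\lfloor n^{0.87}\rfloor,\quad g=20000,\quad \lambda=\lceil n^{0.01}\rceil,\quad z=4g\lambda .$$
A level $l$ is *inner* if $|l-k|\le T$, and *outer* otherwise. For $T\le t\le 6T$, the numbers $N_{k\pm t}$ and the corresponding binomial tails are all
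$$2^ne^{-(2+o(1))t^2/n}.\tag{1}$$
In particular, the outer levels together contain at most $2^ne^{-n^{0.73}}$ sets. Also, $N_l\ge2^ne^{-n^{0.75}}$ if $|l-k|\le6T$. We write $x=y\pm\varepsilon$ for $|x-y|\le\varepsilon$.

Choose a root in each component of the cover graph. The words *parent*, *ancestor* and *descendant* refer to this rooted forest, and $v$ counts as a descendant of itself. An edge is *ascending* if the child is larger than the parent, and *descending* otherwise.

Here is the plan. First we give each element a rank, and cut the forest into shallow monotone clusters, separated by edges whose ends have very different ranks. A random walk along the forest then assigns a small box of sets to each element, so that different clusters can be embedded into their boxes separately. The clusters are embedded in two sweeps through the levels. Finally, the elements that form clusters on their own fill all remaining sets.

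We use the following standard martingale inequality several times.

**Proposition 5.** *Let $Y_1,\dots,Y_s\in[0,b]$ be random variables adapted to a filtration, and let $M=\sum_i\mathbb E(Y_i\mid\mathcal F_{i-1})$. For $0<\delta\le1$ and $t>0$, with probability at least $1-2e^{-t}$,*
$$\sum_i Y_i=M\pm(\delta M+bt/\delta).$$

**Proof.** Let $\alpha=\pm\delta/b$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the variable $\exp(\alpha(\sum Y_i-M)-\alpha^2bM)$ has expectation at most 1. Apply Markov's inequality for both signs. ∎

### Ranks and clusters

Suppose that we are given a *rank* $\rho(v)\in\mathbb Z$ for each $v\in P$, and a division of the edges into *short* and *long* ones. We use the following terms.

- The *span* of an edge $u<v$ is $\rho(v)-\rho(u)$.
- A *cluster* is a component of the graph of short edges. Its *head* is its element nearest to the root.
- An element is *single* if it forms a cluster on its own.
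- A descendant $u$ of $v$ is *close to* $v$ if the long edges on the path from $v$ to $u$ have total span less than $2n^{1.05}$.

Let $n_l$ denote the number of elements of rank $l$.

**Proposition 6.** *There are ranks in $[k-5T,k+5T]$ and a division of the edges with the following properties.*

**(i)** *Every edge has span at least $100\kappa+g$. Every long edge has span at least $100\kappa+g+12z$.*

**(ii)** *The edges of a cluster are all ascending or all descending. A cluster has at most $e^{n^{0.8}}$ elements, each at distance less than $\lambda$ from its head.*

**(iii)** *At most $e^{1.5n^{0.8}}$ elements are close to any given element.*

**(iv)** *We have $n_l=N_l$ for inner $l\ne k$, and $n_l\le0.6N_l$ for outer $l$. For every inner $l$, at least $N_l/(2\lambda)$ elements of rank $l$ are single.*

**(v)** *Among the single elements of rank $k$ there are disjoint sets $R^+$ of maximal elements and $R^-$ of minimal elements, each of size $\lfloor2^ne^{-n^{0.7}}\rfloor$.*

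**Proof.** Let $\operatorname{ht}(v)\in\{0,\dots,h-1\}$ be the size of a largest chain strictly below $v$. Put
$$m=e^{n^{0.8}},\qquad R=\lceil hn^{0.2}\rceil,\qquad G=\lfloor T/h\rfloor.$$
Then $G\ge\kappa n^{0.36}$, $RG\ge n^{1.06}$ and $n^{\kappa(R+h+2)}\le e^{n^{0.71}}$.

*A small exceptional set.* Repeatedly take a vertex farthest from the root among those with more than $m$ descendants, put it into a set $S$, and delete it with its descendants. Then $|S|\le2^n/m$, and each component of the original forest minus $S$ has at most $m$ vertices.

Let $U$ consist of the elements within distance $R$ of $S$, together with all elements above them. Thus $U$ is upward closed and $|U|\le2^ne^{-n^{0.79}}$. For $v\in U$, set
$$\rho(v)=k+4T+G\operatorname{ht}(v).$$
Declare every edge meeting $U$ to be long. All other elements will get ranks in $[k-3T,k+3T]$. Hence these edges will have span at least $G$, and satisfy (i).

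If $u$ is close to $v$, then the path from $v$ to $u$ cannot continue for $R$ edges after meeting $S$. So there are at most $(m+1)n^{\kappa(R+2)}$ such elements $u$, which proves (iii).

*The short edges.* Call the components of the forest minus $U$ *pieces*. For each piece, choose independently a uniform $r\in\{0,\dots,\lambda-1\}$ and a normal variable $\sigma$ with mean 0 and variance $n$. For $v$ in this piece, let
$$\gamma(v)=|\{0\le i\le\operatorname{ht}(v):i\equiv r\}|+|\{0\le i<\operatorname{ht}(v):i\equiv r\}|,$$
where the congruences are modulo $\lambda$. Call $v$ *marked* if $\operatorname{ht}(v)\equiv r$.

An edge from a parent $u$ to a child is *turning* if $u$ is a root, or if the edge from the parent of $u$ to $u$ has the opposite direction. A saturated chain has at most two turning edges, because such an edge must contain the element of the chain nearest to the root. Let $\tau(v)\le2$ be the largest number of turning edges in a saturated chain with top $v$. Then $\tau$ is nondecreasing in $P$ and increases along every turning edge.

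An edge inside a piece is declared short if it is not turning and $\gamma$ is equal at its ends. All other edges are long. This gives (ii), and every marked element is single.

*The remaining ranks.* For $v\notin U$, put
$$\xi(v)=\sigma+\beta(v),\qquad\beta(v)=A\big((100\kappa+g)\operatorname{ht}(v)+12z(\gamma(v)+\tau(v))\big),$$
where $A$ is an absolute constant chosen below. If $c$ is small enough in terms of $A$, then $0\le\beta(v)\le\sqrt n$. Along an edge inside a piece, $\xi$ increases by at least $A$ times the span required in (i).

Let $F$ be the sum of the probability densities of the variables $\xi(v)$. Put $q_l=N_l$ for inner $l$, and $q_l=N_l/2$ for outer $l$. Define thresholds $x_l$ by
$$\int_{x_l}^\infty F=\sum_{j\ge l}q_j\quad(l>k),\qquad\int_{-\infty}^{x_l}F=\sum_{j<l}q_j\quad(l\le k).$$
The integral of $F$ over $I_l=[x_l,x_{l+1})$ is $q_l$ for $l\neq k$, and $(1+o(1))N_k$ for $l=k$. Comparing (1) with the normal tail gives
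$$x_{k\pm t}=\pm(2+o(1))t\qquad(T\le t\le3T+1).\tag{2}$$

We claim that for $|l-k|\le3T$, the length of $I_l$ is at most an absolute constant $C$ that does not depend on $A$. It suffices to show that $F=\Omega(N_l)$ on $I_l$.

At least a third of the mass of $F$ lies on each side of $I_k$. So $x_k,x_{k+1}=O(\sqrt n)$, and the claim holds for $l=k$. Now let $l=k+t$ with $t\geq1$, let $x\in I_l$, and put $Q=\int_x^\infty F$. We have
$$\tfrac12\sum_{j>l}N_j\le Q\le2^ne^{-2(t-1)^2/n}.$$
The upper bound gives $t=O(|x|+\sqrt n)$. Since $N_{j+1}/N_j=1-O((t+\sqrt n)/n)$ for $l\le j\le l+\sqrt n$, the lower bound gives $Q=\Omega(N_l\,n/(t+\sqrt n))$.

Consider a normal law with variance $n$ and mean in $[0,\sqrt n]$. At a point $x\ge-O(\sqrt n)$, the ratio of its density to its upper tail is $\Omega((|x|+\sqrt n)/n)$. Hence $F(x)=\Omega(Q(t+\sqrt n)/n)=\Omega(N_l)$. The case $l<k$ is symmetric, and the claim follows. Set $A=4C$.

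Changing $r$ changes $\beta(v)$ by $O(\lambda)$. On an inner interval $I_l$, this changes the density of $\xi(v)$ by a factor $e^{O(\lambda T/n)}=1+o(1)$. So the expected number of marked elements with $\xi(v)\in I_l$ is $(1+o(1))N_l/\lambda$.

Each element of $P$ has at most $n^{\kappa h}\le e^{\sqrt n\log n}$ elements below or equal to it. Thus $P$ has at least $2^ne^{-\sqrt n\log n}$ maximal elements. Each of those outside $U$ is marked and has $\xi(v)\in I_k$ with probability $\Omega(1/(\lambda\sqrt n))$. The same holds for minimal elements.

All these counts are sums of independent contributions of size at most $m$, one from each piece. So are the numbers of elements in the intervals $I_l$, and the total size of the pieces with $|\sigma|>4T$. By Proposition 5 with $\delta=2^{-n/2}$ and $t=n^2$, we can fix an outcome in which each count is within $2^{0.6n}$ of its expectation.

Reset $\sigma$ to 0 in every piece with $|\sigma|>4T$. This affects at most $E=2^ne^{-7T^2/n}$ elements, and moves them into inner intervals. By (2), every $\xi(v)$ now lies in some $I_l$ with $|l-k|\le3T$. Give $v$ the provisional rank $l$.

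Keep the provisional ranks that are outer. Sort the other elements by $\xi$, breaking ties arbitrarily. Starting from both ends of this list, give exactly $N_l$ elements rank $l$ for each inner $l\ne k$. The elements left in the middle get rank $k$.

By (1), $nE$ is much smaller than any inner level. So at most $O(nE)$ elements cross each boundary, and no rank changes by more than one. The counts above now give (iv) and (v). Finally, if $w\geq1$ and $\xi(v)-\xi(u)\ge Aw$, then $\rho(v)-\rho(u)\ge Aw/C-3\ge w$. This proves (i). ∎

Fix these ranks and clusters. Let $W$ be the set of single elements of inner rank, and let $W^0=W\setminus(R^+\cup R^-)$. Let $P^-$ be the union of the clusters that contain a descending edge, and let $P^+=P\setminus(W\cup P^-)$. For a set $X\subset P$, we write $X_l$ for its elements of rank $l$. By (iv),
$$n_k-N_k=\sum_{l\text{ outer}}(N_l-n_l)\le2^ne^{-n^{0.73}}.\tag{3}$$
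Consequently, for every $l$,
$$|P_l^+|+|P_l^-|\le\Big(1-\frac1{3\lambda}\Big)N_l.\tag{4}$$

### Random boxes

If $v$ is at distance $i$ from the head of its cluster, let $\zeta(v)=z/2+gi$ or $\zeta(v)=z/2-gi$, according as the cluster is ascending or descending. Thus $z/4\le\zeta(v)\le3z/4$.

The *state* of $v$ is a pair of sets $a_v\subset b_v$ such that $|a_v|=\rho(v)-\zeta(v)$ and $Z_v=b_v\setminus a_v$ has size $z$. The *box* of $v$ is
$$B_v=\{y\in[n]^{(\rho(v))}:a_v\subset y\subset b_v\}.$$
Note that $|B_v|\ge2^{z/4}$, which exceeds every fixed power of $n$.

The roots get independent uniform states. Given the state of a parent $u$, choose the state of each child $v$ independently and uniformly, subject to the following conditions.

- If the edge is short, then $Z_v=Z_u$. Also, $a_u\subset a_v$ for an ascending edge, and $a_v\subset a_u$ for a descending one.
- If the edge is long, then $b_u\subset a_v$ for an ascending edge, and $b_v\subset a_u$ for a descending one.

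Proposition 6(i) makes these choices possible. By symmetry, each individual state is uniformly distributed. Observe that the relation given by a long edge is respected by *any* choice of sets from the two boxes.

**Proposition 7.** *For each $v\in P$, let $f_v\in[0,1]$ be a function of the state of $v$. Put $X=\sum f_v$. With probability at least $1-e^{-n^2}$,*
$$X=(1\pm n^{-30})\,\mathbb EX\pm e^{2n^{0.8}}.$$
*If there is a set $y$ such that every $f_v$ vanishes unless $a_v\subset y\subset b_v$, then $e^{2n^{0.8}}$ can be replaced by $n^{40}$.*

**Proof.** We show that the states mix along long paths and spread out along short ones.

*Mixing.* Suppose that the path from $v$ to its descendant $u$ starts with a long edge, and that its long edges have total span at least $2n^{1.05}$. We claim that, given the state of $v$, each state of $u$ has $1\pm n^{-100}$ times its unconditional probability.

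A long edge passes from an exit set, $a$ or $b$ of the parent, to an entry set, $b$ or $a$ of the child. It does so by adding, or removing, uniformly random elements one at a time. The number of these steps is at least half of the span. The passage from an entry set to the next exit set is a Markov operator commuting with permutations of $[n]$.

We use the standard spectral theory of the levels (see [10] for the eigenvalues). With the uniform probability measure, $L^2([n]^{(l)})$ is the sum of pairwise non-isomorphic irreducible representations $E_i$ of the symmetric group, where $0\le i\le\min(l,n-l)$ and $\dim E_i\le n^i$. A single step between levels $l$ and $l+1$ has norm
$$\Big(1-\frac i{l+1}\Big)^{1/2}\Big(1-\frac i{n-l}\Big)^{1/2}\le e^{-i/n}$$
on $E_i$. The other operators map $E_i$ into $E_i$ with norm at most 1.

By transitivity, the squares of an orthonormal basis of $E_i$ sum to $\dim E_i$ at every point. So, by the Cauchy–Schwarz inequality, the density of the last entry set with respect to the uniform measure differs from 1 by at most
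$$\sum_{i\ge1}n^ie^{-in^{0.05}}\le n^{-100}.$$
The state of $u$ is generated from this entry set by a symmetric rule, which proves the claim.

*Spreading.* We claim that for every $y$, every $v$ and every state of $v$,
$$\sum_{u\text{ close to }v}\mathbb P(a_u\subset y\subset b_u\mid\text{state of }v)\le2.\tag{5}$$
Follow the set $a$ along the path from $v$ to $u\neq v$. Suppose that the path has $j$ edges, of which $s$ are long. The set changes by *flips*, each adding or removing one element. On a long ascending edge, the $z$ elements of the parent's set $Z$ are added deterministically. Every other flip is uniform among at least $n/3$ elements. The number $M$ of random flips satisfies $M\ge100\kappa j+10zs$.

Suppose first that $M\le2n^{0.9}$. If $s=0$, the event in (5) determines $a_u=y\setminus Z_v$, so its probability is at most $(3M/n)^M$.

If $s\ge1$, the event requires $|y\triangle a_v|\le M+zs+z\le1.2M$. Call a random flip *fresh* if its element lies outside $y\triangle a_v$ and has not been flipped before. The element of a fresh flip must be flipped again, or else it lies in $a_u\triangle y$, a set of size at most $z$. Hence at least $0.4M$ random flips are not fresh. Given the past, a random flip fails to be fresh with probability at most $7M/n$. The event therefore has probability at most $2^M(7M/n)^{0.4M}$.

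In both cases the probability is at most $n^{-0.03M}\le n^{-3\kappa j}$. There are at most $n^{\kappa j}$ descendants at distance $j$, so these terms contribute $o(1)$ to (5).

If $M>2n^{0.9}$, condition on an intermediate element of the path after which between $n^{0.9}$ and $2n^{0.9}$ random flips remain. Such an element exists, since an edge accounts for $O(T)$ flips. The probability is then at most $e^{-n^{0.9}}$. By Proposition 6(iii), these terms also contribute $o(1)$. This proves (5).

*Concentration.* Let $u^{(j)}$ be the $j$-th ancestor of $u$. Give each root an artificial parent with a trivial state. Let $d(u)$ be the least $j$ such that $u^{(j)}$ is artificial or $u$ is not close to $u^{(j)}$. Any $\lambda$ consecutive edges on the way to the root include a long one, so $d(u)\le n^2$. Define
$$X_j=\sum_u\mathbb E\big(f_u\mid\text{state of }u^{(\min(j,d(u)))}\big).$$
Then $X_0=X$, and mixing gives $X_{n^2}=(1\pm n^{-100})\mathbb EX$. For fixed $j$, let
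$$Y_v=\sum_{u:\ u^{(j)}=v,\ j<d(u)}\mathbb E(f_u\mid\text{state of }v).$$
Reveal the states, parents before children. Then
$$X_j-X_{j+1}=\sum_v\big(Y_v-\mathbb E(Y_v\mid\text{past})\big),$$
and the conditional expectations on the right sum to at most $X_{j+1}$.

We have $Y_v\le b$, where $b=e^{1.5n^{0.8}}$ in general, and $b=2$ in the special case by (5). Apply Proposition 5 for each $j<n^2$, with $\delta=n^{-33}$ and $t=2n^2$. We obtain $X=(1\pm n^{-30})\mathbb EX\pm bn^{38}$ with the required probability. ∎

The *distance* between two sets $y,y'$ of the same level is $|y\setminus y'|$. By Proposition 7 and the union bound, we can fix states with the following four properties.

**(B1)** If $X$ is one of $P^+$, $P^-$, $W^0$ and $R^+\cup R^-$, and $y\in[n]^{(l)}$, then
$$\sum_{v\in X_l}\frac{\mathbf 1[y\in B_v]}{|B_v|}=\frac{|X_l|}{N_l}\pm n^{-29}.$$

**(B2)** If $y,y'$ belong to an inner level $l$ and have distance at most 201, then the number of $v\in W_l^0$ with $y,y'\in B_v$ is at least half its expectation.

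**(B3)** No set lies in the boxes of more than $n^{41}$ elements of one cluster.

**(B4)** If $|y|=l>k+T$, then at least $\pi_l|R^+|/2$ elements $v\in R^+$ satisfy $b_v\subset y$. Here $\pi_l$ is the probability that a random set of size $k+z/2$ lies in $y$. The symmetric statement holds for $R^-$ and $|y|<k-T$.

For (B1), multiply the summands by $2^{z/4}$ before applying the proposition. In (B2), the expectation is at least $\binom z{z/2}n^{-403}$, and in (B3) it is less than 1. In (B4) we use the general error term, which is negligible because
$$\pi_l|R^+|\ge\tfrac12e^{-n^{0.7}}\binom{k+T}{T-z/2}\ge2^{T/2}.$$

### Embedding the clusters

We need to round a fractional matching that has a little room to spare, while keeping track of many linear statistics.

**Proposition 8.** *Let $1/n\le\theta<p\le1$, and let $V'$ contain each element of a finite set $V$ independently with probability $p$. For $j$ in a set $J$ of size at most $2^n$, let $(x_{jy})_{y\in V}$ be a probability vector. Suppose that $x_{jy}\le n^{-100}$ and $\sum_jx_{jy}\le p-\theta$ for all $j$ and $y$. Let $\mathcal F$ be a family of at most $4^n$ functions $f:J\times V\to[0,n^{-100}]$, each with $f(x):=\sum_{j,y}x_{jy}f(j,y)\le2$.*

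*With probability at least $1-2^{-n}$, there are distinct $y_j\in V'$ with $x_{jy_j}>0$ such that*
$$\sum_jf(j,y_j)=f(x)\pm n^{-26}\qquad\text{for all }f\in\mathcal F.$$

**Proof.** Start with the weights $m_y=\mathbf 1[y\in V']/p$, and process the elements of $J$ in order. At step $j$, let $S_j=\sum_yx_{jy}m_y$. If $S_j<1-\theta/2$, stop and freeze all weights. Otherwise choose $y_j=y$ with probability $p_{jy}=x_{jy}m_y/S_j$. Set the weight of $y_j$ to zero, and divide every other weight $m_y$ by $1-p_{jy}$.

While $m_y$ is positive, step $j$ decreases $1/m_y$ by $x_{jy}/S_j$. Hence
$$\frac1{m_y}\ge p-\frac{p-\theta}{1-\theta/2}\ge\frac\theta2 .$$
It follows that $p_{jy}\le1/2$ and $\sum_jp_{jy}\le4/\theta$.

Let $m_y^{(j)}$ be the weight just before step $j$. Consider numbers $\omega(j,y)\ge0$ whose sums $\omega_y=\sum_j\omega(j,y)$ satisfy $\omega_y\le n^{-100}$ and $\sum_y\omega_y\le2$. We claim that, with probability at least $1-4e^{-n^2}$,
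$$\sum_{j,y}\omega(j,y)m_y^{(j)}=\sum_y\omega_y\pm n^{-27}.\tag{6}$$
Step $i$ changes $m_y$ by $-m_y^{(i)}(\mathbf 1[y_i=y]-p_{iy})/(1-p_{iy})$. So the left side of (6) equals
$$\sum_y\omega_ym_y^{(1)}-\sum_i\big(Y_i-\mathbb E(Y_i\mid\text{past})\big),\qquad Y_i=\frac{m_{y_i}^{(i)}}{1-p_{iy_i}}\sum_{j>i}\omega(j,y_i),$$
where $Y_i=0$ once the process has stopped.

The first sum has independent terms of size at most $n^{-99}$, and its mean is $\sum\omega_y$. In the second sum, $Y_i\le4n^{-99}$, and the conditional expectations add up to at most $32/\theta^2$. Two applications of Proposition 5, with $\delta=n^{-30}$ and $t=n^2$, prove (6).

For each $j$, apply (6) with $\omega(j,y)=x_{jy}$ and all other values zero. This gives $S_j=1\pm n^{-27}$, so the process does not stop early. For each $f\in\mathcal F$, apply (6) with $\omega(j,y)=x_{jy}f(j,y)$. This gives
$$\sum_j\mathbb E(f(j,y_j)\mid\text{past})=f(x)+O(n^{-27}).$$
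One more application of Proposition 5 and the union bound finish the proof. ∎

For a set $y$, let $D(y)$ be the ball of radius 100 around $y$ in its level. A *test family* is a box $B_v$ with $v\in W$, or a ball $D(y)$ in an inner level. Every test family has at least $n^{100}$ members.

**Proposition 9.** *There is an injection $\phi:P^+\cup P^-\to2^{[n]}$ that preserves the order on each cluster and satisfies $\phi(v)\in B_v$. Moreover, the proportion of any test family in level $l$ that it covers is*
$$\frac{|P_l^+|+|P_l^-|}{N_l}\pm n^{-23}.$$

**Proof.** Put $\theta=1/(12\lambda)$. Independently for each set of level $l$, colour it red with probability $|P_l^+|/N_l+2\theta$, blue with probability $|P_l^-|/N_l+2\theta$, and leave it uncoloured otherwise. This is possible by (4).

We show that, with probability $1-o(1)$, the clusters of $P^+$ can be embedded into the red sets, covering a proportion $|P_l^+|/N_l\pm n^{-24}$ of each test family. The same argument, run downwards, embeds $P^-$ into the blue sets. Both statements then hold for some colouring, which is enough.

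Consider the following *reference rule* for an ascending cluster with common set $Z$. Its head is placed uniformly in its box. If a parent $u$ is placed at $a_u\cup Y$ with $Y\subset Z$, then its child $v$ is placed at $a_v\cup Y'$, where $Y'$ is obtained by adding $g$ uniformly chosen elements of $Z\setminus Y$ to $Y$.

This rule preserves the order, and each element is uniform in its box. Also, given the position of $u$, any particular position of a proper descendant of $u$ in the cluster has probability at most
$$\binom{z/4+g}{g}^{-1}\le\lambda^{-g}\le n^{-200}.\tag{7}$$

We embed the elements of $P^+$ in increasing order of rank, revealing the colours of each level when we reach it. For a set $y$ in a level not yet reached, let $L(y)$ be the expected number of elements placed at $y$ if the current partial embedding is continued by the reference rule. By (B1), initially $L(y)=|P^+_{|y|}|/N_{|y|}\pm n^{-29}$. We maintain that each level changes each remaining $L(y)$ by at most $n^{-26}$.

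At level $l$, let $J=P_l^+$, and let $x_{vy}$ be the probability that the reference rule now places $v$ at $y$. Then $x_{vy}\le n^{-100}$, and
$$\sum_vx_{vy}=L(y)\le|P_l^+|/N_l+\theta.$$
So we may apply Proposition 8 to the red sets. We use two kinds of functions.

- For each test family $\mathcal A$ in level $l$, take $f(v,y)=\mathbf 1[y\in\mathcal A]/|\mathcal A|$.
- For each set $y'$ in a higher level, let $f(v,y)$ be the expected number of descendants of $v$ in its cluster that the reference rule places at $y'$, given that $v$ is placed at $y$. We set $f(v,y)=0$ if $y\notin B_v$.

By (B3) and (7), functions of the second kind are at most $n^{-159}$. For all these functions, $f(x)\le2$.

The estimates for the first kind give the required proportions of the test families. For the second kind, $\sum_vf(v,y_v)-f(x)$ is exactly the change in $L(y')$, so the induction continues. Each level fails with probability at most $2^{-n}$. ∎

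It remains to place the elements of $W$ so that every unused set is covered.

**Proof of Theorem 1.** Take $\phi$ from Proposition 9.

*The outer levels.* Join an unused set $y$ with $|y|>k+T$ to every $v\in R^+$ with $b_v\subset y$. Let each such $y$ distribute a unit weight equally among its neighbours. The set $b_v$ has $\pi_lN_l$ supersets of size $l$. So, by (B4), the weight received by $v$ is at most
$$\sum_{l>k+T}\frac{2N_l}{|R^+|}<1.$$
By Hall's theorem, we can match these sets to distinct elements of $R^+$. Map each matched element $v$ to its set $y$. Since $v$ is maximal and single, its neighbours are all smaller than $v$, and their images will lie inside $b_v\subset y$. Thus no relation is violated.

Cover the unused sets below the inner levels with elements of $R^-$ in the same way. Let $W'$ be the set of elements of $W$ that are still unplaced. By (3), exactly $n_k-N_k$ elements of rank $k$ have been moved.

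*The inner levels.* Fix an inner level $l$, and let $F$ be its family of unused sets. Then $|F|=|W_l'|=\varphi N_l$, where $\varphi\ge1/(3\lambda)$. We need a perfect matching in the bipartite graph that joins $v\in W_l'$ to the sets in $F\cap B_v$.

Let $K=\binom z{z/2}$ and $\eta=n^{-20}$. By (B1) and Proposition 9, every degree in this graph is $(1\pm\eta)\varphi K$. Also, $|F\cap D(y)|=(1\pm\eta)\varphi|D(y)|$ for every $y$ in the level.

Suppose that there is no perfect matching. Then there are $X\subset F$ and $S\subset W_l'$ with no edge between them and $|X|+|S|>|F|$. Put $Y=F\setminus X$ and $s=\min(|X|,|Y|)$. Both $X$ and $Y$ are nonempty, because $X$ and $S$ are nonempty and no vertex is isolated.

Let $\psi_v=|X\cap B_v|/|F\cap B_v|$. Double counting gives
$$\sum_v\psi_v=(1\pm3\eta)|X|,\qquad\sum_v(1-\psi_v)=(1\pm3\eta)|Y|.$$
Also, $\psi_v=0$ on $S$. Using $|W_l'\setminus S|<|X|$ with the first equation, and $|S|>|Y|$ with the second, we get
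$$\sum_v\min(\psi_v,1-\psi_v)\le\sum_{v\notin S}(1-\psi_v)\le3\eta s.\tag{8}$$

For $1\le i\le201$, let $\mathbb P_i$ be the uniform measure on ordered pairs of sets at distance $i$ in level $l$. Choose a uniform $v\in W_l'$, and then a uniform pair at distance $i$ in $B_v$. By (B2), each pair receives at least a third of its $\mathbb P_i$-probability. Given $v$, both members of the pair are uniform in $B_v$, so the pair lies in $X\times Y$ with probability at most $2\varphi\min(\psi_v,1-\psi_v)$. Hence (8) gives
$$\mathbb P_i(X\times Y)\le18\eta s/N_l.\tag{9}$$

Now take independent uniform sets $y_0$ and $y_n$ in level $l$. Join them by a uniformly random shortest path, and repeat its last set to obtain a sequence $y_0,\dots,y_n$. Given this sequence, choose $u_j\in F\cap D(y_j)$ uniformly and independently.

If $u_j$ and $u_{j+1}$ were chosen from the whole balls, their joint law would be invariant under permutations of $[n]$, and their distance would be at most 201. Restricting both to $F$ multiplies probabilities by at most $4/\varphi^2$. So (9) yields
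$$\mathbb P(u_0\in X,\ u_n\in Y)\le\sum_{j<n}\mathbb P(u_j\in X,\ u_{j+1}\in Y)\le\frac{72n\eta s}{\varphi^2N_l}.$$
On the other hand, $u_0$ and $u_n$ are independent, and each takes any given value in $F$ with probability at least $1/(2|F|)$. Therefore
$$\mathbb P(u_0\in X,\ u_n\in Y)\ge\frac{|X||Y|}{4|F|^2}\ge\frac s{8\varphi N_l}.$$
The two bounds give $\varphi\le576n\eta$, a contradiction.

So every inner level has a perfect matching, and these matchings extend $\phi$ to a bijection $P\to2^{[n]}$. Short edges are respected by Proposition 9. Long edges are respected because their ends lie in their boxes, apart from the moved elements, which were checked above. Hence $\phi$ preserves the order. ∎

## 3 Partitioning the Boolean lattice into trees

Both applications follow directly from Theorem 1.

**Proof of Theorem 3.** The disjoint union of $P_1,\dots,P_s$ is a forest poset satisfying the hypothesis of Theorem 1 with $\kappa=1$. ∎

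In particular, if $h\le c\sqrt n$, then $2^{[n]}$ can be partitioned into chains of any prescribed sizes at most $h$ with sum $2^n$. Taking all sizes but one equal to $h$ recovers the bound $n=O(h^2)$ of [13].

**Proof of Theorem 4.** Let $V_1,V_2$ be the colour classes of the tree. Put $u<v$ if $u\in V_1$ and $v\in V_2$ are adjacent. This defines a poset of height 2 whose cover graph is the given tree. Apply Theorem 1 with $\kappa=c\sqrt n/2$. ∎

## 4 Forest posets that do not span the Boolean lattice

In this section we show that the hypothesis of Theorem 1 can be weakened by at most a constant factor. The obstruction is a tree that branches in both directions from one element.

**Proof of Theorem 2.** Decreasing $\kappa$ if necessary, we may assume that $\kappa\le6\sqrt n$. If we do decrease it, the poset constructed below has height 3. Let
$$d=\lflo n^\kappa/2\rfloor,\qquad j=\lceil6\sqrt n/\kappa\rceil.$$
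Let $H$ consist of a complete $d$-ary tree of depth $j$ growing upwards and another growing downwards from the same root. Its degree is at most $n^\kappa$. Its height is $2j+1$, which is 3 if $\kappa=6\sqrt n$ and is always at most $36\sqrt n/\kappa$. So its height is at most $h$. Also,
$$n^{5\sqrt n}\le d^j\le n^{12\sqrt n},\qquad|H|\le3d^j=o(2^n).$$
Let $P$ consist of $\lfloor2^n/|H|\rfloor$ disjoint copies of $H$, together with enough isolated elements to make $|P|=2^n$.

Suppose that $P$ spans $2^{[n]}$. Call a set *central* if its size is within $2\sqrt n$ of $n/2$. By Chebyshev's inequality, at most $2^n/16$ sets are not central. So in some copy of $H$, at most $|H|/8<d^j/2$ elements have images that are not central.

This copy has $d^j$ minimal and $d^j$ maximal elements, and each minimal element is below each maximal one. Hence some central set has at least $d^j/2$ central supersets. But it has at most $(n+1)^{4\sqrt n}$ of them, a contradiction. ∎

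## 5 Open problems

It would be interesting to know the sharp constant in Theorem 1. Already for $\kappa=1$, it is smaller than the value $\sqrt{\pi/2}\approx1.2533$ suggested by disjoint chains.

To see this, let $h=O(\sqrt n)$ and take a chain of size $h-2$. Attach $n-1$ new elements above its top, and $n-1$ below its bottom. Let $P$ consist of as many disjoint copies of this tree as possible, together with isolated elements. In any embedding, $h-1$ consecutive levels cannot contain both an upper and a lower leaf of the same copy. So if $P$ spans $2^{[n]}$, then the middle $h-1$ levels contain at most $(1/2+o(1))2^n$ sets. This forces
$$h\le(\Phi^{-1}(3/4)+o(1))\sqrt n\approx0.6745\sqrt n,$$
where $\Phi$ is the standard normal distribution function.

**Question 10.** *Let $\varepsilon>0$ and let $n$ be sufficiently large. Does every forest poset with $2^n$ elements, degree at most $n$ and height at most $(\Phi^{-1}(3/4)-\varepsilon)\sqrt n$ span $2^{[n]}$?*

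Our proof uses the absence of cycles both to generate the boxes and to embed the clusters. We do not know how far this assumption can be relaxed.

**Question 11.** *Fix $\Delta$ and $w$. Is there a constant $c'>0$ such that every poset with $2^n$ elements and height at most $c'\sqrt n$, whose cover graph has maximum degree at most $\Delta$ and treewidth at most $w$, spans $2^{[n]}$?*

## References

[1] S. N. Bhatt, F. R. K. Chung, F. T. Leighton, A. L. Rosenberg, Efficient embeddings of trees in hypercubes, *SIAM J. Comput.* 21 (1992).

[2] B. Bukh, Set families with a forbidden subposet, *Electron. J. Combin.* 16 (2009), R142.

[3] Z. Füredi, Problem session, Kombinatorik geordneter Mengen, Oberwolfach, 1985.

[4] J. R. Griggs, Problems on chain partitions, *Discrete Math.* 72 (1988).

[5] V. Gruslys, I. Leader, I. Tomon, Partitioning the Boolean lattice into copies of a poset, arXiv:1609.02520.

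[6] T. Hsu, M. J. Logan, S. Shahriari, C. Towse, Partitioning the Boolean lattice into chains of large minimum size, *J. Combin. Theory Ser. A* 97 (2002).

[7] J. Kahn, Asymptotically good list-colorings, *J. Combin. Theory Ser. A* 73 (1996).

[8] J. Komlós, G. N. Sárközy, E. Szemerédi, Proof of a packing conjecture of Bollobás, *Combin. Probab. Comput.* 4 (1995).

[9] Z. Lonc, Proof of a conjecture on partitions of a Boolean lattice, *Order* 8 (1991).

[10] R. P. Stanley, Variations on differential posets, in *Invariant Theory and Tableaux*, Springer, 1990.

[11] B. Sudakov, I. Tomon, A. Zs. Wagner, Uniform chain decompositions and applications, arXiv:1911.09533.

[12] I. Tomon, On a conjecture of Füredi, *European J. Combin.* 49 (2015).

[13] I. Tomon, Improved bounds on the partitioning of the Boolean lattice into chains of equal size, *Discrete Math.* 339 (2016).

[14] I. Tomon, Decompositions of the Boolean lattice into rank-symmetric chains, *Electron. J. Combin.* 23(2) (2016), P2.53.

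[15] I. Tomon, Packing the Boolean lattice with copies of a poset, arXiv:1804.06162.
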